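\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Exceptional Parameters for Slices by Rough Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_\lambda\colon\Omega\to\R^m$, $\lambda\in U\subset\R^N$, be a transversal family of generalized projections, and let $\calH^s(B)>0$ with $s>m$. Orponen and Bushling proved that positively many fibres of $\pi_\lambda$ meet $B$ in dimension at least $s-m$, unless $\lambda$ lies in a set of dimension at most $N+m-s$. Their families are infinitely differentiable in $\lambda$. We obtain the same bound for $C^1$ families and, when $N=m=1$, for Lipschitz families. For transversality of order $\tau>0$, we reduce the error from $\tau^{1/3}$ to the optimal order $\tau$, assuming only $C^{1,\alpha}$ regularity. Examples show that a bounded first derivative is not enough if $\tau>0$, or if $N\geq2$ and $m=1$.
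\end{abstract}

\maketitle

\section{Introduction}

Marstrand \cite{Mar} proved in 1954 that a planar Borel set $B$ with $\calH^s(B)>0$, $s>1$, is met in dimension at least $s-1$ by positively many lines in almost every direction. Mattila \cite{Mat1} extended this to higher dimensions. A direction with this property is in particular one in which $B$ has a projection of positive length. For the latter, weaker property, Falconer \cite{Fa} found the sharp bound $2-s$ for the dimension of the exceptional directions.

Peres and Schlag \cite{PS} extended Falconer's bound to \emph{generalized projections}. These are families $\pi_\lambda\colon\Omega\to\R^m$ on a compact metric space, with $\lambda$ in an open subset of $\R^N$, subject to two kinds of conditions. \emph{Transversality} says that two points with nearby images are pulled apart when $\lambda$ moves. \emph{Regularity} bounds the higher derivatives in $\lambda$. J\"arvenp\"a\"a, J\"arvenp\"a\"a and Niemel\"a \cite{JJN} proved a slicing theorem for almost every $\lambda$ in this setting. Orponen \cite{Or} then showed, for $N=m=1$, that
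\begin{equation}\label{goal}
\dim\{\lambda:\calL^m(\{t:\dim[B\cap\pi_\lambda^{-1}\{t\}]\geq s-m\})=0\}\leq N+m-s
\end{equation}
whenever $\calH^s(B)>0$. Bushling \cite{Bu} proved \eqref{goal} for all $N$ and $m$, and found a single exceptional set serving all the positive measure subsets of an $s$-set. When transversality holds only to an order $\tau>0$, both papers incur an error of order $\tau^{1/3}$. Slicing theorems for other classes of maps are due to Mattila \cite{Mat3}, for orthogonal projections satisfying an $L^p$ estimate, and to Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP}, for smooth maps whose Radon transforms are smoothing.

The arguments in \cite{Or,Bu} use bounds on the $\lambda$-derivatives of every order. Peres and Schlag also treat projections with finitely many derivatives, but their exceptional set estimates then deteriorate. For $C^2$ families with $N=m=1$, the Furstenberg set theorem of Orponen, Py\"or\"al\"a and Yi \cite{OPY} gives sharp information on the dimension of the projections, though not on their length or their fibres.

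The purpose of this paper is to determine how much regularity \eqref{goal} needs. For $N=m=1$ we show that it is enough for the first order difference quotients in $\lambda$ to be bounded. For general $N$ and $m$, it is enough for the first derivatives to be bounded and equicontinuous. For $\tau>0$ we use a H\"older condition on the first derivative, and the error is $O(\tau)$. As far as we know, even the assertion that $\calL^m(\pi_\lambda(B))>0$ outside a set of dimension $N+m-s$ is new for Lipschitz and $C^1$ families. In the opposite direction, we show that if the continuity condition on the derivative is dropped for $\tau>0$, or for $N\geq 2$ and $m=1$, the exceptional set can have nearly full dimension.

At this regularity one cannot integrate by parts. We replace the usual $L^2$ estimates by a Hausdorff--Young inequality with exponent close to $1$, proved one scale at a time. The scheme is borrowed from the work of Dyatlov and Jin \cite{DJ} on Dolgopyat's method and the fractal uncertainty principle; see also \cite{BLT}. From there we take the pairing of small cubes in one variable with large cubes in the other, a norm combining a function with its derivative, and the idea of finding cancellation at the corners of a rectangle. Those papers obtain a small power gain for regular or doubling measures. Here the measures are arbitrary Frostman measures, one of them lives on a fibre which moves with $\lambda$, and the gain must appear at the exact threshold in \eqref{goal}. The final passage from $L^p$ bounds to slices follows Mattila \cite{Mat3}, who credits an argument of Harris.

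\section{Definitions and the Main Result}

\begin{definition}[The Projections $\pi_\lambda$]\label{projections}
Let $(\Omega,d)$ be a compact metric space, let $U\subset\R^N$ be open, and let $\pi_\lambda\colon\Omega\to\R^m$, $\lambda\in U$. For $x\neq y$ write
\[
\Phi_\lambda=\Phi_\lambda(x,y):=\frac{\pi_\lambda(x)-\pi_\lambda(y)}{d(x,y)}.
\]
We consider three types of families. In each case, every point of $U$ is required to lie in the interior of a closed cube $I\subset U$ on which the stated inequalities hold. They should hold with a constant $C_I\geq1$, for all $x\neq y$, all distinct $\lambda,\lambda'\in I$ and all unit vectors $e\in\R^m$.
\begin{itemize}
\item[(I)] Here $N=m=1$, and
\[
C_I^{-1}\leq|\Phi_\lambda|+\frac{|\Phi_\lambda-\Phi_{\lambda'}|}{|\lambda-\lambda'|}\leq C_I.
\]
\item[(II)] The maps $\lambda\mapsto\Phi_\lambda$ are $C^1$, and
\begin{gather*}
|\Phi_\lambda|+\|\partial_\lambda\Phi_\lambda\|\leq C_I,\qquad |\Phi_\lambda|+|\nabla_\lambda(e\cdot\Phi_\lambda)|\geq C_I^{-1},\\
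\|\partial_\lambda\Phi_\lambda-\partial_\lambda\Phi_{\lambda'}\|\leq\omega_I(|\lambda-\lambda'|),
\end{gather*}
where $\omega_I$ is a modulus of continuity independent of $x,y$.
\item[(III)] The maps $\lambda\mapsto\Phi_\lambda$ are $C^1$ and, for fixed $\tau\in(0,1)$ and $\alpha\in(0,1]$,
\begin{gather*}
|\Phi_\lambda|\leq C_I,\qquad\|\partial_\lambda\Phi_\lambda\|\leq C_Id(x,y)^{-\tau},\\
|\Phi_\lambda|+|\nabla_\lambda(e\cdot\Phi_\lambda)|\geq C_I^{-1}d(x,y)^{\tau},\\
\|\partial_\lambda\Phi_\lambda-\partial_\lambda\Phi_{\lambda'}\|\leq C_Id(x,y)^{-2\tau}|\lambda-\lambda'|^\alpha.
\end{gather*}
\end{itemize}
For types (I) and (II) we set $\tau=0$ and $\alpha=1$.
\end{definition}

\begin{thm}\label{main}
There is a constant $c=c(N,m,\alpha)$ with the following property. Let $(\pi_\lambda)_{\lambda\in U}$ be of type \textup{(I)}, \textup{(II)} or \textup{(III)}, and assume that
\[
\sigma:=s-m-c\tau>0.
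\]
Let $\mu$ be a non-zero finite Borel measure on $\Omega$ with
\[
\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\geq s\qquad\text{for $\mu$ almost every }x.
\]
Then there is a set $E\subset U$ with $\dim E\leq N-\sigma$ such that, for $\lambda\in U\setminus E$, we have $\pi_{\lambda\sharp}\mu\ll\calL^m$, and every Borel set $B\subset\Omega$ satisfies
\[
\dim[B\cap\pi_\lambda^{-1}\{t\}]\geq\sigma\qquad\text{for $\pi_{\lambda\sharp}(\mu|_B)$ almost every }t.
\]
In particular, if $B$ is a Borel set with $\calH^s(B)>0$, then
\[
\calL^m(\{t\in\R^m:\dim[B\cap\pi_\lambda^{-1}\{t\}]\geq\sigma\})>0
\]
for all $\lambda$ outside a set of dimension at most $N-\sigma$. For types \textup{(I)} and \textup{(II)}, this is \eqref{goal}.
\end{thm}

\begin{remark}
By the mean value theorem, the families of \cite{Or} are of type (I) if $\tau=0$, and of type (III) with $\alpha=1$ if $\tau>0$. When $\tau>0$ and one only knows that $\dim B=s$, the theorem can be applied with $s-\tau$. The families of \cite{Bu} of degree $0$ are of type (II), and those of degree $0<\beta<1/m$ are of type (III) with $\tau=m\beta$. If $0<\calH^s(B)<\infty$, then $\mu=\calH^s|_B$ is admissible by \cite[2.10.19]{Fe}, and we recover the universal exceptional set of \cite{Bu}.
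\end{remark}

Throughout, $\dim$ is Hausdorff dimension, balls are closed, and $p\in(1,2]$ and $q=p/(p-1)$ are dual exponents. We write $A\lesssim B$ for $A\leq CB$, and specify the dependence of $C$ where it matters. For a measure $\eta$ on $\R^m$, the symbol $\|\eta\|_p$ denotes the $L^p$ norm of its density, and equals $\infty$ if there is no density.

Since $U$ is covered by countably many cubes $I$, we fix one of them. We may assume that $\diam\Omega\leq1$. Subtracting $\pi_\lambda(x_0)$ for a fixed $x_0$, we may also assume that $\pi_\lambda(x)$ is jointly continuous, and is $C^1$ in $\lambda$ for types (II) and (III).

\begin{definition}[The Mappings $\Psi$]
For $\lambda_0\in I$ and $\xi\in\R^m$ with $1/2\leq|\xi|\leq2$, define $\Psi\colon\Omega\to\R^m\times\R^N$ by
\[
\Psi(x):=\big(\pi_{\lambda_0}(x),\nabla_\lambda(\xi\cdot\pi_\lambda(x))|_{\lambda=\lambda_0}\big).
\]
For type (I), replace the second coordinate by $(\pi_{\lambda_1}(x)-\pi_{\lambda_0}(x))/(\lambda_1-\lambda_0)$, where $\lambda_1\in I\setminus\{\lambda_0\}$ is arbitrary.
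\end{definition}

This is a variant of the map used in \cite{Or}. The hypotheses give
\begin{equation}\label{holder}
d(x,y)^{1+\tau}\lesssim|\Psi(x)-\Psi(y)|\lesssim d(x,y)^{1-\tau}.
\end{equation}
Hence $\dim\Omega\leq(1+\tau)(N+m)$, and we may always assume $s\leq2(N+m)$.

\section{Preliminary Lemmas}

This section contains two inequalities of Hausdorff--Young type, each of which will carry us across one scale. For a complex function $f$ on a cube $J$ and for $\ell>0$, put
\[
\|f\|_{J,\ell}:=\max\Big\{\sup_J|f|,\ \ell\Lip_Jf\Big\}.
\]
Note that $\|fg\|_{J,\ell}\leq2\|f\|_{J,\ell}\|g\|_{J,\ell}$. We call a finite family $(a_j)$ in $\R^N$ \emph{$(K,G)$-spaced} if $|a_j|\leq G$ for all $j$, and each ball of radius $1/K$ contains $a_j$ for at most $G$ indices $j$.

In the first lemma, the phases need not be close to linear. It is essential that the implicit constant does not depend on $K$.

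\begin{lemma}\label{rough}
Let $G\geq1$, let $\theta=1/(4G)$, and let $K\geq4$ be an integer. There is $q=q(G,K)\geq2$ with the following property. Divide an interval $J$ of length $\theta$ into $K$ equal intervals $J'$. Let $(a_j)$ be $(K,G)$-spaced in $\R$, and let $\phi_j\colon J\to\R$ be $G$-Lipschitz functions with
\begin{equation}\label{twist}
|(\phi_j-\phi_l)(\lambda)-(\phi_j-\phi_l)(\lambda')|\geq\Big(\frac{|a_j-a_l|}{G}-\frac GK\Big)|\lambda-\lambda'|.
\end{equation}
Then all Lipschitz functions $z_j$ on $J$ satisfy
\[
\sum_{J'}\Big\|\sum_je^{i\phi_j}z_j\Big\|_{J',\theta}^q\lesssim_GK\Big(\sum_j\|z_j\|_{J,\theta K}^p\Big)^{q/p}.
\]
\end{lemma}

\begin{proof}
Write $S=\sum e^{i\phi_j}z_j$ and $M_j=\|z_j\|_{J,\theta K}$. We may assume that $M_j>0$ and $\sum M_j=1$. Then $|S|\leq1$ and
\[
\theta\Lip S\leq\theta G+1/K\leq1/2.
\]
There are at most $2G^2K$ indices $j$. Fix $\gamma\in(0,1/e)$ with $2G^2K\gamma\log(1/\gamma)<1$, let $\gamma'=\gamma/(2K^2)$, and define
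\[
\mathcal A=\{j:M_j\geq\gamma\}\neq\emptyset,\qquad\mathcal B=\{J':\|S\|_{J',\theta}>1-\gamma'\}.
\]
We first show that
\begin{equation}\label{count}
\#\mathcal A\cdot(\#\mathcal B+1)\lesssim_GK.
\end{equation}

In each $J'\in\mathcal B$ choose a point $\lambda$ with $|S(\lambda)|>1-\gamma'$. Put $\zeta=S(\lambda)/|S(\lambda)|$ and $v_j=\bar\zeta e^{i\phi_j(\lambda)}z_j(\lambda)/M_j$. Then $|v_j|\leq1$ and $\sum M_j(1-\operatorname{Re}v_j)<\gamma'$. So for $j\in\mathcal A$ we have
\[
|1-v_j|^2\leq2(1-\operatorname{Re}v_j)\leq2\gamma'/\gamma=K^{-2}.
\]
The function $z_j/M_j$ varies by at most $1/K$ on $J$. If $\lambda,\lambda'$ are two of the chosen points, with associated numbers $\zeta,\zeta'$, it follows that
\[
|e^{i(\phi_j(\lambda')-\phi_j(\lambda))}-\zeta'/\zeta|\leq3/K,\qquad j\in\mathcal A.
\]
For $j,l\in\mathcal A$, the left hand side $\Theta$ of \eqref{twist} therefore satisfies $|e^{i\Theta}-1|\leq6/K$. Since $\Theta\leq2G\theta=1/2$, we get $\Theta\leq12/K$.

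Let $u\leq2G$ be the diameter of $\{a_j:j\in\mathcal A\}$, and let $v\leq\theta$ be the diameter of the set of chosen points (zero if there are none). By \eqref{twist}, we have $uv\leq13G/K$. On the other hand, $\#\mathcal A\leq G(Ku+1)$ and $\#\mathcal B\leq Kv/\theta+2$. This proves \eqref{count}.

Now choose $q\geq2$ so large that $K(1-\gamma')^q\leq1$. Then
\[
\sum_{J'}\|S\|_{J',\theta}^q\leq\#\mathcal B+1.
\]
By concavity, the indices in $\mathcal A$ contribute at most $\log\#\mathcal A+1$ to the entropy $\sum M_j\log(1/M_j)$. By the choice of $\gamma$, the other indices contribute at most $1$. Since $q/p=1/(p-1)$, Jensen's inequality gives
\[
\Big(\sum_jM_j^p\Big)^{q/p}\geq\exp\Big(\sum_jM_j\log M_j\Big)\geq\frac{e^{-2}}{\#\mathcal A}.
\]
The lemma follows from \eqref{count} and the last two displays.
\end{proof}

For nearly linear phases there is a version in all dimensions, with a fixed exponent.

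\begin{lemma}\label{linear}
Let $q=N+1$, let $G\geq1$, and let $K$ be a power of two. Divide a cube $J\subset\R^N$ of side $K$ into unit cubes $J'$. Let $(a_j)$ be $(K,G)$-spaced, and let $\phi_j\colon J\to\R$ satisfy $\Lip(\phi_j(\lambda)-a_j\cdot\lambda)\leq G/K$. Then
\[
\sum_{J'}\Big\|\sum_je^{i\phi_j}z_j\Big\|_{J',1}^q\lesssim_{G,N}K^N\Big(\sum_j\|z_j\|_{J,K}^p\Big)^{q/p}.
\]
\end{lemma}

\begin{proof}
Absorbing a factor into $z_j$, we may assume that $\phi_j(\lambda)=a_j\cdot\lambda$. First consider $F(\lambda)=\sum c_je^{ia_j\cdot\lambda}$ with constant coefficients. Majorise $\mathbf 1_J$ by a non-negative function with integral $\lesssim K^N$ and Fourier support in $B(0,1/K)$. This gives $\int_J|F|^2\lesssim K^N\sum|c_j|^2$. The derivatives of $F$ obey the same bound, so the Sobolev embedding on each $J'$ yields
\[
\sum_{J'}\|F\|_{J',1}^2\lesssim K^N\sum|c_j|^2.
\]
Also $\|F\|_{J',1}\lesssim\sum|c_j|$. Apply the Riesz--Thorin theorem to the values of $F$, and of $\nabla F$, at one arbitrary point of each $J'$. We obtain
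\begin{equation}\label{sieve}
\Big(\sum_{J'}\|F\|_{J',1}^q\Big)^{1/q}\lesssim K^{N/q}\Big(\sum|c_j|^p\Big)^{1/p}.
\end{equation}

In general, put $M_j=\|z_j\|_{J,K}$ and $\mathbf M=(\sum M_j^p)^{1/p}$. For $0\leq n\leq\log_2K$, let $z_j^n$ be constant on each dyadic subcube of $J$ of side $2^{-n}K$, and equal to $z_j$ at its centre. Let $z_j^{-1}=0$. On each of these $2^{nN}$ subcubes, $z_j^n-z_j^{n-1}$ is a constant of size $\lesssim2^{-n}M_j$. By \eqref{sieve}, these differences contribute $\lesssim2^{nN/q-n}K^{N/q}\mathbf M$ to the $\ell^q$ norm under consideration. This is summable in $n$, because $q>N$.

The remainder $z_j-z_j^{\log_2K}$ has norm $\lesssim M_j/K$ on each $J'$. There are $\lesssim K^N$ indices $j$, so the remainders contribute
\[
\lesssim K^{N/q}K^{-1}\sum M_j\lesssim K^{2N/q-1}\mathbf M\leq K^{N/q}\mathbf M.\qedhere
\]
\end{proof}

\section{The Main Lemma}

\begin{lemma}\label{mainlemma}
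There is a constant $c_0=c_0(N,m,\alpha)$ with the following property. Let $0<a\leq N$ and $s+a>N+m+c_0\tau$. Then there is $p\in(1,2]$, depending only on $s$, $a$ and the family $(\pi_\lambda)_{\lambda\in I}$, such that the following holds. If $\mu(B(x,\rho))\leq\rho^s$ for all balls in $\Omega$, and $\nu$ is a probability measure on $I$ with $\nu(B(\lambda,\rho))\lesssim\rho^a$, then
\[
\int\|\pi_{\lambda\sharp}(\mu|_B)\|_p^p\,d\nu(\lambda)\lesssim r^{(s-m-c_0\tau)(p-1)}\mu(B)
\]
for all balls $B\subset\Omega$ of radius $r\leq1$, with a constant independent of $B$. For types \textup{(II)} and \textup{(III)}, one can take $p=1+1/N$.
\end{lemma}

\subsection{The Iteration}

We begin with a model problem at unit frequency. Let $\mu$ be a measure on a finite set $X\subset\R^m\times\R^N$, whose points we write as $x=(x',x'')$. Let $K\geq4$ and $1\leq k_0\leq k_1$ be integers, and let $\beta\in(0,1]$. Assume that $X$ is contained in a half-open cube of side $K^{k_1}$, and let $J_0\subset\R^N$ be a cube of side $\beta K^{-k_0}$. For $k_0\leq k\leq k_1$, subdivide the first cube into cubes of side $K^k$, and let $\mathcal Q_k$ consist of those which meet $X$. Let $\mathcal J_k$ be the subdivision of $J_0$ into cubes of side $\beta K^{-k}$.

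Let $\xi\in\R^m$ with $1/2\leq|\xi|\leq2$, let $H\geq1$, and let $\pi_\lambda\colon X\to\R^m$, $\lambda\in J_0$. We assume that all the functions $g(\lambda)=g_{x,y}(\lambda):=\pi_\lambda(x)-\pi_\lambda(y)$ satisfy, on $J_0$,
\begin{itemize}
\item[(a)] $|g(\lambda)-(x'-y')|\leq|x-y|/K$,
\item[(b)] $\Lip g\leq H|x-y|$.
\end{itemize}
We also assume that one of the following alternatives holds for all $x,y$:
\begin{itemize}
\item[(c)] $\Lip\big(\xi\cdot g(\lambda)-(x''-y'')\cdot\lambda\big)\leq|x-y|/K$;
\item[(c$'$)] $N=m=1$, and $|g(\lambda)|+\dfrac{|g(\lambda)-g(\lambda')|}{|\lambda-\lambda'|}\geq\dfrac{|x-y|}{H}$ for $\lambda\neq\lambda'$.
\end{itemize}

\begin{proposition}\label{model}
For every $\varepsilon\in(0,1)$, one can choose $K$, $\beta$, $q\geq N+1$ and $\kappa_0\leq1/10$ so that the following holds. Put $\kappa=\kappa_0/H$ and
\[
\psi^\xi(t)=e^{i\xi\cdot t}\chi(t),\qquad\chi(t)=\kappa^m\chi_0(\kappa t),
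\]
where $\widehat{\chi_0}$ is smooth and supported in $B(0,1)$. Then, for every $L>0$,
\begin{multline*}
\sum_{J\in\mathcal J_{k_1}}\sup_{\lambda\in J}\|\psi^\xi*\pi_{\lambda\sharp}\mu\|_p^q\\
\lesssim K^{(N+\varepsilon)(k_1-k_0)}\Big[\mu(X)^{q-1}\max_{Q\in\mathcal Q_{k_0}}\mu(Q)+(\kappa K^{k_0})^{-L}\mu(X)^q\Big].
\end{multline*}
In case \textup{(c)}, we have $q=N+1$, and $K,\beta,\kappa_0$ depend only on $\varepsilon,N,m$. In case \textup{(c$'$)}, the four constants may also depend on $H$. The implicit constant depends in addition on $L$ and on the Schwartz seminorms of $\chi_0$.
\end{proposition}

\begin{proof}
Put $T=4\sqrt{N+m}$. Let $G$ be a large constant depending only on $N,m$ in case (c), and only on $H$ in case (c$'$); the requirements on it appear in Step 2. Let $C_1\geq1$ be the implicit constant of Lemma \ref{linear} or Lemma \ref{rough}, respectively. Choose a power of two $K\geq4$ with $2C_1\leq K^\varepsilon$. In case (c), set $\theta=\beta=1$ and $q=N+1$. In case (c$'$), set $\theta=1/(4G)$, $\beta=\theta/K$ and $q=q(G,K)$. The number $\kappa_0$ is chosen last. Implicit constants may now depend on $K$ and $q$, but not on $\kappa_0$.

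For $J\in\mathcal J_k$, abbreviate $\|\cdot\|_J=\|\cdot\|_{J,\theta K^{-k}}$ and fix $\lambda_J\in J$. For $Q\in\mathcal Q_k$, fix $x_Q\in Q\cap X$ and define
\begin{align*}
w_Q(\lambda,t)&:=\int_Qe^{-i\xi\cdot g_{x,x_Q}(\lambda)}\chi(t-g_{x,x_Q}(\lambda))\,d\mu(x),\\
A(Q,J)&:=\Big(\int_{\R^m}\|w_Q(\cdot,t)\|_J^p\,dt\Big)^{1/p}.
\end{align*}
Up to a translation in $t$, the function $|w_Q(\lambda,\cdot)|$ equals $|\psi^\xi*\pi_{\lambda\sharp}(\mu|_Q)|$.

If $x\in Q$ and $g=g_{x,x_Q}$, our hypotheses give
\[
|g|\leq TK^k/2,\qquad\Lip(\xi\cdot g)\lesssim K^k,\qquad\Lip g\lesssim HK^k.
\]
In particular, $g$ varies by $\lesssim H\leq1/\kappa$ on $J$. Hence
\[
\|e^{-i\xi\cdot g}\chi(t-g)\|_J\lesssim_L\kappa^m(1+\kappa|t-g(\lambda_J)|)^{-L}
\]
for every $L$. Integrating, we find that
\begin{equation}\label{apriori}
A(Q,J)\lesssim\mu(Q),\qquad\Big(\int_{|t|>TK^k}\|w_Q(\cdot,t)\|_J^p\,dt\Big)^{1/p}\lesssim_L\eta\,\mu(Q),
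\end{equation}
where $\eta:=(\kappa K^{k_0})^{-L}$.

Now fix $k_0<k\leq k_1$, $Q\in\mathcal Q_k$ and $J\in\mathcal J_{k-1}$. Let $Q_j\in\mathcal Q_{k-1}$ be the subcubes of $Q$, and let $J'$ range over the subcubes of $J$ in $\mathcal J_k$. With $\Lambda:=K^{(N+\varepsilon)/q}$, we claim that
\begin{equation}\label{step}
\Big(\sum_{J'}A(Q,J')^q\Big)^{1/q}\leq\Lambda\Big(\sum_jA(Q_j,J)^p\Big)^{1/p}+C_L\eta\,\mu(Q).
\end{equation}
Write $x_j=x_{Q_j}$, $g_j=g_{x_j,x_Q}$, $\phi_j=-\xi\cdot g_j$ and $t_j=g_j(\lambda_J)$. Then
\[
w_Q(\lambda,t)=\sum_je^{i\phi_j(\lambda)}w_{Q_j}(\lambda,t-g_j(\lambda)).
\]

\emph{Step 1: freezing the translations.} Fix a Schwartz function $\vartheta$ with $\widehat\vartheta=1$ on $B(0,1)$, and put $\vartheta^\kappa(v)=\kappa^m\vartheta(\kappa v)$. The Fourier transform of $w_{Q_j}(\lambda,\cdot)$ is supported in $B(0,\kappa)$. So, with $h=g_j-t_j$, we have
\begin{multline*}
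w_{Q_j}(\lambda,t-g_j(\lambda))-w_{Q_j}(\lambda,t-t_j)\\
=\int w_{Q_j}(\lambda,t-t_j-v)\big[\vartheta^\kappa(v-h(\lambda))-\vartheta^\kappa(v)\big]\,dv.
\end{multline*}
Since $\sup_J|h|+K^{1-k}\Lip h\lesssim H$ and $\kappa H=\kappa_0$, the bracket has $\|\cdot\|_J$-norm $\lesssim\kappa_0\kappa^m(1+\kappa|v|)^{-m-1}$. By Young's inequality, the $\|\cdot\|_J$-norm of the left hand side has $L^p(dt)$ norm $\lesssim\kappa_0A(Q_j,J)$.

Call $j$ \emph{active at $t$} if $|t-t_j|\leq TK^{k-1}$, and put
\[
S(\lambda,t)=\sum_{j\text{ active at }t}e^{i\phi_j(\lambda)}w_{Q_j}(\lambda,t-t_j).
\]
We have $\|\cdot\|_{J'}\leq\|\cdot\|_J$ and $\|e^{i\phi_j}\|_{J'}\lesssim1$. The preceding estimate and the second bound in \eqref{apriori} therefore give
\begin{equation}\label{error}
\Big(\int\|(w_Q-S)(\cdot,t)\|_{J'}^p\,dt\Big)^{1/p}\leq C\kappa_0\sum_jA(Q_j,J)+C_L\eta\,\mu(Q),
\end{equation}
where $C$ does not depend on $L$ or $\chi_0$.

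\emph{Step 2: cancellation.} Fix $t$. If $j$ and $l$ are active, then $|g_{x_j,x_l}(\lambda_J)|\leq2TK^{k-1}$. By (a),
\begin{equation}\label{fibre}
|x_j'-x_l'|\leq3TK^{k-1}\quad\text{and}\quad|g_{x_j,x_l}|\leq4TK^{k-1}\text{ on }J_0.
\end{equation}
The points $x_j$ lie in distinct grid cubes of side $K^{k-1}$. Hence the points $a_j:=-K^{-k}(x_j''-x_Q'')$ with active $j$ are $(K,G)$-spaced, if $G$ is large enough.

Dilate the variable $\lambda$ by $K^k$. Then $J$ becomes a cube of side $\beta K$, and the norms $\|\cdot\|_J$ and $\|\cdot\|_{J'}$ become $\|\cdot\|_{J,\theta K}$ and $\|\cdot\|_{J',\theta}$. In case (c), we have $\Lip(\phi_j-a_j\cdot\lambda)\leq T/K$ in the new variable, so Lemma \ref{linear} applies if $G\geq T$. In case (c$'$), we have $\Lip\phi_j\leq2HT$. Moreover, by (c$'$) and \eqref{fibre}, the difference quotients of $\phi_j-\phi_l=-\xi g_{x_j,x_l}$ have modulus at least
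\[
\frac{|a_j-a_l|}{2H}-\frac{8T}{K}.
\]
So Lemma \ref{rough} applies if $G\geq8HT$. In both cases,
\[
\sum_{J'}\|S(\cdot,t)\|_{J'}^q\leq C_1K^N\Big(\sum_j\|w_{Q_j}(\cdot,t-t_j)\|_J^p\Big)^{q/p}.
\]
Since $q\geq p$, Minkowski's inequality yields
\[
\Big(\sum_{J'}\Big(\int\|S(\cdot,t)\|_{J'}^p\,dt\Big)^{q/p}\Big)^{1/q}\leq(C_1K^N)^{1/q}\Big(\sum_jA(Q_j,J)^p\Big)^{1/p}.
\]
There are at most $K^{N+m}$ indices $j$ and $K^N$ cubes $J'$, and $\Lambda\geq(2C_1K^N)^{1/q}$. So we may choose $\kappa_0$ small enough that the first term in \eqref{error} is absorbed. This proves \eqref{step}.

\emph{Step 3: iteration.} Put
\[
\Sigma_k:=\Big(\sum_{J\in\mathcal J_k}\Big(\sum_{Q\in\mathcal Q_k}A(Q,J)^p\Big)^{q/p}\Big)^{1/q}.
\]
For a fixed $J\in\mathcal J_{k-1}$, Minkowski's inequality bounds the $\ell^q_{J'}\ell^p_Q$ norm of $A(Q,J')$ by its $\ell^p_Q\ell^q_{J'}$ norm. Applying \eqref{step} and summing over $J$, we obtain
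\[
\Sigma_k\leq\Lambda\Sigma_{k-1}+C_LK^{N(k-k_0)/q}\eta\,\mu(X).
\]
Since $K^{N/q}<\Lambda$, this gives $\Sigma_{k_1}\lesssim\Lambda^{k_1-k_0}(\Sigma_{k_0}+\eta\mu(X))$. By \eqref{apriori},
\[
\Sigma_{k_0}^q\lesssim\Big(\sum_{Q\in\mathcal Q_{k_0}}\mu(Q)^p\Big)^{q/p}\leq\mu(X)^{q-1}\max_{Q\in\mathcal Q_{k_0}}\mu(Q).
\]
Finally, $\mathcal Q_{k_1}$ consists of one cube, so $\Sigma_{k_1}^q$ dominates the sum in the statement. As $L$ is arbitrary, the proof is complete.
\end{proof}

\subsection{One Frequency Band}

We return to the setting of Lemma \ref{mainlemma}. On the ball $B$, put
\[
\tilde d=d/r,\qquad\tilde\pi_\lambda=\pi_\lambda/r,\qquad\tilde\mu=r^{-s}\mu|_B.
\]
This leaves $\Phi_\lambda$ unchanged. The measure $\tilde\mu$ has total mass at most $1$, and gives mass at most $\rho^s$ to $\tilde d$-balls of radius $\rho$.

Fix a Schwartz function $\varphi$ on $\R^m$ such that $\widehat\varphi$ equals $1$ on $B(0,3/5)$ and is supported in $B(0,9/10)$. Define $\widehat\psi(\zeta)=\widehat\varphi(\zeta/2)-\widehat\varphi(\zeta)$ and $\psi_\delta=\delta^{-m}\psi(\cdot/\delta)$. Let $\varepsilon\in(0,1)$, and take the constants from Proposition \ref{model}. For types (II) and (III) we use case (c). For type (I) we use case (c$'$) with $H=4C_I^2$. We claim that, for $0<\delta\leq1$,
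\begin{equation}\label{band}
\int\|\psi_\delta*\tilde\pi_{\lambda\sharp}\tilde\mu\|_p^q\,d\nu(\lambda)\lesssim(r\delta)^{-c_0\tau}\delta^{s+a-N-m-\varepsilon(s+1)}\tilde\mu(B)^{q-1}.
\end{equation}
From here on, implicit constants are independent of $B$ and $\delta$.

Let $X$ be a maximal $\delta^{2m+2}$-separated subset of $(B,\tilde d)$, and let $\mu'$ be obtained by moving the mass of $\tilde\mu$ to nearest points of $X$. Since $\tilde\pi_\lambda$ is $C_I$-Lipschitz,
\[
\|\psi_\delta*\tilde\pi_{\lambda\sharp}(\tilde\mu-\mu')\|_p^q\lesssim\delta^{(2m+1)q-m}\tilde\mu(B)^q.
\]
This is acceptable, because $(2m+1)q\geq2(N+m)\geq s$ and $a\leq N$. So it suffices to treat $\mu'$. Note that a set of $\tilde d$-diameter at most $\rho$, where $\rho\geq\delta$, has $\mu'$ measure at most $(2\rho)^s$.

Put
\[
R=C_I(r\delta^{2m+2})^{-2\tau},\qquad H=4R^2,\qquad\kappa=\kappa_0/H.
\]
For distinct points of $X$, each of the quantities $C_I$, $C_Id(x,y)^{-\tau}$ and $C_Id(x,y)^{-2\tau}$ in Definition \ref{projections} is at most $R$. By a smooth partition of unity on the frequency side, $\psi$ is a sum of $\lesssim\kappa^{-m}$ functions $\psi^\xi$ as in Proposition \ref{model}. Here $1/2\leq|\xi|\leq2$, and the corresponding functions $\chi_0$ have uniformly bounded Schwartz seminorms. Fix one of these functions $\psi^\xi$.

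Let $k_0\geq1$ be the least integer with $K^{k_0}\geq C_2\delta^{-\varepsilon}R^{2/\alpha}$. If the constant $C_2$ is large enough, then $I$ is covered by $\lesssim K^{Nk_0}$ cubes $J_0\subset I$ of side $\beta K^{-k_0}$, and
\begin{equation}\label{small}
H\diam J_0\leq1/K,\qquad8R\,\|\partial_\lambda\Phi_\lambda-\partial_\lambda\Phi_{\lambda'}\|\leq1/K
\end{equation}
for $\lambda,\lambda'\in J_0$ and distinct $x,y\in X$. The second inequality concerns types (II) and (III) only.

Fix $J_0$ and $\lambda_0\in J_0$, and identify $X$ with its image under $\Psi/(r\delta)$. The Euclidean distance on $X$ then satisfies
\[
\frac{\tilde d(x,y)}{4R\delta}\leq|x-y|\leq\frac{3R\,\tilde d(x,y)}{\delta}.
\]
Consider the maps $\tilde\pi_\lambda/\delta$, for which $g_{x,y}=\delta^{-1}\tilde d(x,y)\Phi_\lambda(x,y)$. Condition (b) holds by the choice of $H$. Since $g_{x,y}(\lambda_0)=x'-y'$, condition (a) follows from (b) and \eqref{small}. For types (II) and (III), the gradient of $\xi\cdot g_{x,y}$ at $\lambda_0$ is $x''-y''$, so (c) also follows from \eqref{small}. For type (I), the left hand side of (c$'$) is at least $\tilde d(x,y)/(R\delta)\geq|x-y|/H$.

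Let $k_1\geq k_0$ be the least integer with $K^{k_1}>6R/\delta$. Then $X$ lies in a cube of side $K^{k_1}$, and
\[
K^{k_1}\lesssim R^{2/\alpha}/\delta,\qquad\kappa K^{k_0}\gtrsim\delta^{-\varepsilon}.
\]
The cubes $J\in\mathcal J_{k_1}$ satisfy $\nu(J)\lesssim\delta^a$, and the cubes $Q\in\mathcal Q_{k_0}$ satisfy
\[
\mu'(Q)\lesssim(R\delta K^{k_0})^s\lesssim R^{s(1+2/\alpha)}\delta^{s(1-\varepsilon)}.
\]
Apply Proposition \ref{model} with $L=s/\varepsilon$, and sum over the cubes $J_0$. Undoing the dilation by $\delta$ produces a factor $\delta^{-m}$, and we get
\[
\int\|(\psi^\xi)_\delta*\tilde\pi_{\lambda\sharp}\mu'\|_p^q\,d\nu\lesssim\delta^{a-m}K^{(N+\varepsilon)k_1}R^{s(1+2/\alpha)}\delta^{s(1-\varepsilon)}\tilde\mu(B)^{q-1}.
\]
Summing over $\xi$ costs a factor $\lesssim R^{2mq}$. For types (I) and (II), $R$ is a constant, and \eqref{band} follows. For type (III), we have $q=N+1$ and $s\leq2(N+m)$. The total power of $R$ is then bounded in terms of $N,m,\alpha$, and \eqref{band} follows for a suitable $c_0$.

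\subsection{Completion of the Proof of Lemma \ref{mainlemma}}

Choose $\varepsilon$ so that the total exponent of $\delta$ in \eqref{band} is positive. In the sense of distributions,
\[
\tilde\pi_{\lambda\sharp}\tilde\mu=\varphi*\tilde\pi_{\lambda\sharp}\tilde\mu+\sum_{n\geq0}\psi_{2^{-n}}*\tilde\pi_{\lambda\sharp}\tilde\mu.
\]
The first term has $L^p$ norm $\lesssim\tilde\mu(B)\leq\tilde\mu(B)^{1/p}$. By \eqref{band}, the series converges absolutely in $L^q(\nu;L^p(\R^m))$, and the norm of its sum is $\lesssim r^{-c_0\tau/q}\tilde\mu(B)^{1/p}$. Since $\nu$ is a probability measure and $p\leq q$, we conclude that
\[
\int\|\tilde\pi_{\lambda\sharp}\tilde\mu\|_p^p\,d\nu\lesssim r^{-c_0\tau(p-1)}\tilde\mu(B).
\]
It remains to note that $\|\pi_{\lambda\sharp}(\mu|_B)\|_p^p=r^{(s-m)p+m}\|\tilde\pi_{\lambda\sharp}\tilde\mu\|_p^p$ and $\tilde\mu(B)=r^{-s}\mu(B)$. \qed

\section{Proof of Theorem \ref{main} and Applications}

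\begin{proof}[Proof of Theorem \ref{main}]
Put $c=c_0+2N(N+m)$. Assume first that $\mu(B(x,\rho))\leq\rho^s$ for all balls. Fix $N-\sigma<a\leq N$ and $0<\sigma'<\sigma$, and let $p$ be given by Lemma \ref{mainlemma}. For $n\geq1$, choose a maximal $2^{-n}$-separated set $\{x_{n,j}\}\subset\Omega$, and put $B_{n,j}=B(x_{n,j},2^{1-n})$. By \eqref{holder} and a volume comparison in $\R^{m+N}$, each point lies in $\lesssim2^{2n\tau(N+m)}$ of the balls $B_{n,j}$. Recall that $p-1=1/N$ when $\tau>0$. Thus Lemma \ref{mainlemma} gives
\[
\int\sum_j\|\pi_{\lambda\sharp}(\mu|_{B_{n,j}})\|_p^p\,d\nu(\lambda)\lesssim2^{-n\sigma(p-1)}
\]
for every $\nu$ as in that lemma. It follows that the function
\[
F(\lambda):=\sum_n2^{n\sigma'(p-1)}\sum_j\|\pi_{\lambda\sharp}(\mu|_{B_{n,j}})\|_p^p
\]
is finite almost everywhere with respect to each such $\nu$. By duality, $F$ is lower semicontinuous. So $\{F=\infty\}$ is a Borel set, and Frostman's lemma shows that it has dimension at most $a$.

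Suppose that $F(\lambda)<\infty$. Then $\pi_{\lambda\sharp}\mu\ll\calL^m$, and we may disintegrate $\mu=\int\mu_t\,dt$, where $\mu_t$ is concentrated on $\pi_\lambda^{-1}\{t\}$. For every Borel set $B$, the function $t\mapsto\mu_t(B)$ is the density of $\pi_{\lambda\sharp}(\mu|_B)$. Each $x$ lies in some ball $B(x_{n,j},2^{-n})$, and then $B(x,2^{-n})\subset B_{n,j}$. Therefore
\begin{multline*}
\iint\sum_n\big(2^{n\sigma'}\mu_t(B(x,2^{-n}))\big)^{p-1}\,d\mu_t(x)\,dt\\
\leq\sum_n2^{n\sigma'(p-1)}\sum_j\int\mu_t(B_{n,j})^p\,dt=F(\lambda).
\end{multline*}
So for almost every $t$ we have $\mu_t(B(x,\rho))\lesssim_{x,t}\rho^{\sigma'}$ at $\mu_t$ almost every $x$. For such $t$, the mass distribution principle shows that every set of positive $\mu_t$ measure has dimension at least $\sigma'$. Since $\mu_t(B)>0$ for $\pi_{\lambda\sharp}(\mu|_B)$ almost every $t$, the conclusions of the theorem hold for $\lambda$, with $\sigma'$ in place of $\sigma$.

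Now let $\mu$ be as in the theorem, and let $k$ be a large integer. Then $\mu$ is a countable sum of restrictions $\mu_l$ satisfying $\mu_l(B(x,\rho))\lesssim_l\rho^{s-1/k}$. Apply the above to a multiple of each $\mu_l$, with $s-1/k$ in place of $s$, with $a=N-\sigma+2/k$, and with $\sigma'=\sigma-2/k$. We obtain a set $E_k$ with $\dim E_k\leq N-\sigma+2/k$, outside which the conclusions hold for $\mu$ with $\sigma-2/k$ in place of $\sigma$. The set $E=\bigcap_n\bigcup_{k\geq n}E_k$ has the required properties.

Finally, by Howroyd's version of Frostman's lemma \cite{Ho}, a Borel set $B$ with $\calH^s(B)>0$ carries a non-zero measure with $\mu(B(x,\rho))\leq\rho^s$. This gives the last assertion.
\end{proof}

\subsection{Applications and the Sharpness of Theorem \ref{main}}

As an example of a family of type (I), we slice a planar set by translates of a convex curve. The curvature should be bounded above and below, but it need not be continuous.

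\begin{cor}
Let $\Gamma$ be the graph of a function $f\in C^1(\R)$ whose derivative is locally bi-Lipschitz. Let $B\subset\R^2$ be a Borel set with $\calH^s(B)>0$, $s>1$. Then
\[
\calL^1(\{t:\dim[B\cap(\Gamma+(\lambda,t))]\geq s-1\})>0
\]
for all $\lambda\in\R$ outside a set of dimension at most $2-s$.
\end{cor}

\begin{proof}
We may assume that $B$ lies in a closed disc $\Omega$. The fibres of $\pi_\lambda(x)=x_2-f(x_1-\lambda)$ are the curves $\Gamma+(\lambda,t)$. Locally in $\lambda$, the derivative of $\pi_\lambda(x)-\pi_\lambda(y)$ has modulus comparable to $|x_1-y_1|$, while $\pi_\lambda(x)-\pi_\lambda(y)=x_2-y_2+O(|x_1-y_1|)$. So the family is of type (I).
\end{proof}

The bound $2-s$ cannot be lowered even for orthogonal projections, by the construction of Kaufman and Mattila \cite{KM}; see \cite{Fa} and the discussion in \cite{Or}. The linear dependence on $\tau$ is also optimal. Indeed, let $\Omega\subset\R^2$ be compact with $0<\calH^u(\Omega)<\infty$, $u>1$, and give it the metric $d(x,y)=|x-y|^{1/(1+\tau)}$. The orthogonal projections then form a family of type (III), and $\Omega$ has positive measure in dimension $s=(1+\tau)u$. By \cite[Theorem 7.7]{Mat2}, in every direction almost all the slices have dimension at most $(1+\tau)(u-1)=s-1-\tau$.

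It remains to explain why types (II) and (III) include a continuity condition on the derivative, when type (I) does not.

\begin{proposition}\label{examples}
Let $s<2$ and $a<N$. In each of the following cases there are a compact set $\Omega\subset\R^2$ with $\calH^s(\Omega)>0$ and a family $\pi_\lambda\colon\Omega\to\R$, which is $C^1$ in $\lambda\in\R^N$, such that
\[
\dim\{\lambda:\calL^1(\pi_\lambda(\Omega))=0\}\geq a.
\]
The family satisfies $|\Phi_\lambda|+|\nabla_\lambda\Phi_\lambda|\lesssim1$ for bounded $\lambda$, together with the indicated lower bound.
\begin{itemize}
\item[(i)] $N=1$, and $|\Phi_\lambda|+|\partial_\lambda\Phi_\lambda|\gtrsim_\tau d(x,y)^\tau$ for every $\tau>0$.
\item[(ii)] $N\geq2$, and $|\Phi_\lambda|+|\nabla_\lambda\Phi_\lambda|\gtrsim1$.
\end{itemize}
\end{proposition}

\begin{proof}
The two examples have the same form. Let $b\geq3$ be an integer, let $M$ be a large even integer, and let $\mathcal K\subset\N$ have density one. Let $X$ consist of the numbers $x=\sum_{k\in\mathcal K}x_kM^{-k}$ with digits $x_k\in b\Z\cap[0,M)$. Put $\Omega=X\times X$ and
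\[
\pi_\lambda(y,x)=y+\sum_{k\in\mathcal K}x_kM^{-k}g_k(\lambda).
\]
The functions $g_k$ will be smooth and locally uniformly bounded, with uniformly bounded gradients. They will also satisfy
\begin{equation}\label{dominate}
\sum_{l\in\mathcal K,\,l>k}(M-1)M^{-l}|\nabla g_l|\leq(b-1)M^{-k}|\nabla g_k|,
\end{equation}
with $b$ independent of $M$. For large $M$ we then have $\calH^s(\Omega)>0$, while the upper box dimension of $X$ is less than one.

If $x$ and $\tilde x$ first differ in the $k$th digit, then $|x-\tilde x|$ is comparable to $M^{-k}$, and \eqref{dominate} gives
\[
|\nabla_\lambda(\pi_\lambda(y,x)-\pi_\lambda(\tilde y,\tilde x))|\geq M^{-k}|\nabla g_k|.
\]
Also $\pi_\lambda(y,x)-\pi_\lambda(\tilde y,\tilde x)=y-\tilde y+O(|x-\tilde x|)$. Hence $|\Phi_\lambda|+|\nabla\Phi_\lambda|\lesssim1$. Moreover, either $|\Phi_\lambda|\gtrsim1$, or the distance between the two points is comparable to $M^{-k}$ and $|\nabla\Phi_\lambda|\gtrsim|\nabla g_k|$.

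(i) Put $n_i=i!$, $L_i=i^2$ and $\epsilon_i=M^{-L_i}$. Let $\mathcal K$ be the union over $i\geq5$ of the blocks $\{k:n_{i-1}+L_{i-1}<k\leq n_i\}$. Let $V_j$ be the set of sums $\sum_{l=1}^j\lambda_lM^{-l}$ with even digits $\lambda_l\in[0,M)$. The sets $E_j=V_j+[0,M^{-j}]$ decrease with $j$. Fix a smooth function $\eta$ supported in $(-1/2,3/2)$, with $\eta(u)=u$ on $[-1/8,9/8]$ and $\eta'\leq1$. For $k$ in the $i$th block, put $j=n_i-k$ and
\[
g_k(\lambda)=\lambda-(1-\epsilon_i)M^{-j}\sum_{v\in V_j}\eta(M^j(\lambda-v)).
\]
The summands have disjoint supports. Thus $\epsilon_i\leq g_k'\leq C_0$ for an absolute constant $C_0$, and
\begin{equation}\label{flat}
g_k(\lambda)=v+\epsilon_i(\lambda-v),\qquad\lambda\in[v,v+M^{-j}],\ v\in V_j.
\end{equation}
Since $k>(i-1)!$, we have $g_k'\gtrsim_\tau M^{-k\tau}$, as required.

To check \eqref{dominate}, let $l>k$ belong to the same block. If $g_k'(\lambda)\neq1$, then $\lambda$ is within $M^{-j}/2$ of $E_j\subset E_{n_i-l}$, and so $g_l'(\lambda)=\epsilon_i$. Hence $g_l'\leq C_0g_k'$ everywhere. The later blocks contribute at most $C_0M^{-n_i-L_i}\leq C_0M^{-k}g_k'$ to the sum. So \eqref{dominate} holds for any $b\geq2C_0+1$.

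Let $E$ consist of the numbers $\lambda=\sum\lambda_lM^{-l}$ with even digits such that $\lambda_l=0$ whenever $n_i-2n_{i-1}<l\leq n_i+L_i$ for some $i\geq5$. These positions have density zero, so $\dim E=\log(M/2)/\log M\geq a$ for large $M$. Fix $\lambda\in E$ and $i$. We examine the terms of $M^{n_i}\pi_\lambda(y,x)$.
\begin{itemize}
\item The term $M^{n_i}y$ is within $\epsilon_i$ of an integer, and the blocks after the $i$th contribute $O(\epsilon_i)$ in total.
\item By \eqref{flat}, each term from the $i$th block is within $M\epsilon_i$ of an integer.
\item By \eqref{flat}, a term from a block $i'<i$ equals an integer plus $x_kM^{n_i-k-L_{i'}}\lambda$. Since $k+L_{i'}\leq2n_{i-1}$, the vanishing digits of $\lambda$ put this within $M\epsilon_i$ of an integer.
\end{itemize}
As $n_i\epsilon_i\to0$, the bounded set $\pi_\lambda(\Omega)$ lies within $o(M^{-n_i})$ of $M^{-n_i}\Z$ as $i\to\infty$. It therefore has zero length.

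(ii) Let $\mathcal K=\N$. For a small $\rho>0$, choose disjoint balls $B(c_l,\rho)$ in the open unit ball of $\R^N$. Take so many that the self-similar set $E$ generated by the maps $\lambda\mapsto c_l+\rho\lambda$ has dimension at least $a$.

There is a diffeomorphism of $\R^N$, equal to the identity outside a compact subset of the open unit ball, whose last coordinate $f$ satisfies $f(\lambda)=(\lambda-c_l)_N$ on each $B(c_l,\rho)$. To construct it, first shrink the balls to very small concentric ones. Then translate these along disjoint routes to distinct centres in the hyperplane $\{\lambda_N=0\}$ near the origin; this is possible since $N\geq2$. Finally, stretch each ball in the $\lambda_N$ direction to its original height. We have $C_0^{-1}\leq|\nabla f|\leq C_0$ for some $C_0$.

Put $f_0(\lambda)=\lambda_N$. Inductively, $f_n(\lambda)=(\lambda-z)_N$ on each ball $B(z,\rho^n)$ of the $n$th generation in the construction of $E$. Define $f_{n+1}(\lambda)=\rho^nf((\lambda-z)/\rho^n)$ on these balls, and $f_{n+1}=f_n$ elsewhere. Every $f_n$ is smooth, satisfies $C_0^{-1}\leq|\nabla f_n|\leq C_0$, and has $|f_n|\leq\rho^n$ on $E$. So the functions $g_k=f_{k^2}$ satisfy \eqref{dominate} for $b\geq C_0^2+1$.

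For $\lambda\in E$, the set $\pi_\lambda(\Omega)$ lies within $\rho^{k^2}$ of a union of $M^k$ translates of $X$. Since $X$ has upper box dimension less than one, $\calL^1(\pi_\lambda(\Omega))\lesssim M^k\rho^{\gamma k^2}$ for some $\gamma>0$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\subsection{Further Questions}

For real-valued projections, Theorem \ref{main} and Proposition \ref{examples} show that transversality and a bounded first derivative suffice for \eqref{goal} when $N=1$ and $\tau=0$, and in no other case. For $m\geq2$, we have not determined the pairs $(N,m)$ for which the equicontinuity in (II) can be dropped. Nor have we found the best constant $c$ in Theorem \ref{main}. Finally, as in \cite{Or,Bu}, our upper bounds on $\Phi_\lambda$ and its derivative are imposed for all pairs of points, whereas \cite{PS} imposes them only where $\Phi_\lambda$ is small.

\end{document}
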